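\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\kc}{\kappa_c}

\begin{document}

\title{The critical damping exponent for a chemotaxis system with gradient dependent chemotactic coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$u_t-\Delta u=-\dv(\chi u|\nabla v|^{p-2}\nabla v)+\lambda u-\mu u^{\kappa},\qquad
\tau v_t-\Delta v=u-\frac1{|\Omega|}\int_\Omega u,$$
for $1<p<2$, in a bounded domain of $\R^N$. Without the source term, the parabolic-elliptic problem is known to have blow up solutions if $p>N/(N-1)$. We determine how much damping is needed to remove them. In every dimension $N\ge3$ the critical exponent is
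$$\kc=3-\frac2p .$$
If $\kappa>\kc$, all solutions are global and bounded, in any smooth domain and for any $\tau\ge0$. In particular, every quadratic logistic term prevents blow up. If $\kappa<\kc$, $p>N/(N-1)$ and $\tau=0$, a dense set of radial data in a ball leads to blow up in finite time, for all $\chi,\mu>0$. If $\kappa=\kc$, solutions are bounded when $\mu\chi^{-2/p}$ is large, and blow up occurs when it is small, both for $\tau=0$ and for the fully parabolic system with small $\tau>0$.
\end{abstract}

\section{Introduction}

Many cells direct their motion by means of a chemical substance which they secrete themselves. In the model of Keller and Segel \cite{KS}, the drift of the density $u$ is proportional to the gradient of the concentration $v$. The resulting feedback can make $u$ unbounded in finite time, as J\"ager and Luckhaus \cite{JL} proved. Two modifications are commonly used to weaken it: a response which grows less than linearly in $|\nabla v|$, and a death rate which increases with the density.

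The first one is known as flux limitation, see Bellomo and Winkler \cite{BW} and Perthame, Vauchelet and Wang \cite{PVW}. For the chemotactic term
$$-\dv(\chi u|\nabla v|^{p-2}\nabla v)$$
and an elliptic equation for $v$, Negreanu and Tello \cite{NT} proved that solutions are bounded if $1<p<N/(N-1)$. For $N/(N-1)<p<2$, radial blow up was obtained by Tello \cite{T} and, with a regularized coefficient, by Winkler \cite{W22}.

The second modification is a source $\lambda u-\mu u^\kappa$. For $p=2$ and $\kappa=2$, solutions are bounded when $\mu$ is large, see Tello and Winkler \cite{TW} and Winkler \cite{W10}. In the parabolic-elliptic case, blow up in spite of such a source was first found by Winkler \cite{W11}. Fuest \cite{F} reached all $\kappa<\min\{2,N/2\}$ for $N\ge3$, and also $\kappa=2$ with small $\mu$ for $N\geq5$. Liu, Wang and Zhou \cite{LWZ} treated $\kappa=2$ in $\R^3$. Thus the critical exponent for $p=2$ is $\kappa=2$.

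Less is known when both effects are present. Sastre-G\'omez and Tello \cite{ST} obtained bounded solutions for $\kappa=2$ and $p<3/2$. Marras, Vernier-Piro and Yokota \cite{MVY} gave smallness conditions on $2-p$ and $\kappa$ for blow up, and largeness conditions for boundedness. Kohatsu \cite{Ko} proved boundedness for $p<N/(N-1)$, and blow up for $p>N/(N-1)$ if $\kappa$ is close enough to $1$. To our knowledge, the borderline between the two behaviors has not been identified for any $p\in(N/(N-1),2)$. We identify it in this article.

Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary and outward normal $n$. For $\chi>0$ and $\tau\ge0$ we study
\begin{align}
&u_t-\Delta u=-\dv\big(\chi u f(|\nabla v|)\nabla v\big)+g(u), && x\in\Omega,\ t>0,\label{1.1}\\
&\tau v_t-\Delta v=u-M(t), && x\in\Omega,\ t>0,\label{1.2}\\
&\partial_nu=\partial_nv=0, && x\in\partial\Omega,\ t>0,\label{1.3}\\
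&u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x), && x\in\Omega,\label{1.4}
\end{align}
where $M(t)=|\Omega|^{-1}\int_\Omega u(x,t)\,dx$. We always assume that $1<p<2$, that the odd function $\varphi(s):=\chi f(|s|)s$ is locally H\"older continuous on $\R$, and that
\begin{equation}\label{hf}
\lim_{s\to\infty}s^{2-p}f(s)=1 .
\end{equation}
This includes $f(s)=s^{p-2}$ and $f(s)=(1+s^2)^{(p-2)/2}$. The source $g$ is locally Lipschitz on $[0,\infty)$, with
\begin{equation}\label{hg}
g(0)\ge0,\qquad g(s)\le a(1+s)\quad\text{for some }a>0 .
\end{equation}
The data satisfy $0\le u_0\in C(\overline\Omega)$ and, if $\tau>0$, $v_0\in W^{2,N+1}(\Omega)$ with $\partial_nv_0=0$. Solutions are understood in the sense of Definition \ref{def}. We do not assume that they are unique.

We write
$$p'=\frac p{p-1},\qquad \kc=3-\frac2p=1+\frac2{p'},$$
and measure the strength of the damping by
$$\underline\mu=\liminf_{s\to\infty}\frac{-g(s)}{s^{\kc}},\qquad
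\overline\mu=\limsup_{s\to\infty}\frac{-g(s)}{s^{\kc}} .$$
The main results are the following.

\begin{theorem}\label{t1}
Let $N\ge1$, $1<p<2$ and $\tau\ge0$. There exists $\mu^*=\mu^*(p,\Omega)>0$ such that, if $\underline\mu>\mu^*\chi^{2/p}$, every maximal solution of \eqref{1.1}--\eqref{1.4} is global and
$$\sup_{t>0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|\nabla v(t)\|_{L^\infty(\Omega)}\big)<\infty .$$
The same holds if \eqref{1.2} is replaced by $\tau v_t-\Delta v+v=u$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\Omega$ be the unit ball $B\subset\R^N$, $N\ge3$, $N/(N-1)<p<2$ and $\tau=0$. There exist positive constants $\mu_*$, $k_0$, $k_1$, depending only on $p$ and $N$, with the following property. Assume that $\overline\mu<\mu_*\chi^{2/p}$. For each $M_0>0$ there is $\ell_0>0$ such that, if $0<\ell\le\ell_0$ and $u_0$ is radial, has mean value at most $M_0$ and satisfies
\begin{align}
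\chi^{\frac1{p-1}}\int_{|x|<r}u_0\,dx&\le k_0\,r^{N-p'}\quad\text{for }0<r\le\ell,\label{d1}\\
\chi^{\frac1{p-1}}\int_{|x|<2\ell}u_0\,dx&\ge k_1\,\ell^{N-p'},\label{d2}
\end{align}
then every radial maximal solution blows up at some time $T\le\ell^2$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\Omega$, $N$ and $p$ be as in Theorem \ref{t2}, and assume that
$$0<\underline\mu\le\overline\mu<\mu_*\chi^{2/p}.$$
Let $u_0\in C^1(\overline B)$ and $\ell$ be as in Theorem \ref{t2}, and let $v_0$ solve $-\Delta v_0=u_0-M(0)$, $\partial_nv_0=0$. There exists $\tau_0>0$ such that, for $0<\tau\le\tau_0$, every radial maximal solution blows up at some time $T\le\ell^2$. Moreover $u(x,t)\le C|x|^{-p'}$ for $t<T$, so that the origin is the only blow up point.
\end{theorem}

For the logistic source we obtain the following classification.

\begin{corollary}\label{cor}
Let $\Omega=B$, $N\ge3$, $N/(N-1)<p<2$, $\tau=0$ and $g(u)=\lambda u-\mu u^\kappa$, with $\lambda\ge0$, $\mu>0$ and $\kappa>1$.
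\begin{itemize}
\item[(i)] If $\kappa>\kc$, or if $\kappa=\kc$ and $\mu>\mu^*\chi^{2/p}$, all maximal solutions are global and bounded.
\item[(ii)] If $\kappa<\kc$, or if $\kappa=\kc$ and $\mu<\mu_*\chi^{2/p}$, there are solutions of any prescribed initial mass which blow up in finite time. The data which produce blow up are dense among the nonnegative continuous radial functions in the norm of $L^\vartheta(B)$, for every $1\le\vartheta<N/p'$.
\end{itemize}
\end{corollary}

Since $\kc<2$, any flux limitation together with any quadratic logistic term excludes blow up, in every dimension. This is in contrast with the case $p=2$. Theorem \ref{t1} applies to the systems of \cite{ST}, \cite{MVY} and \cite{Ko} with $p<2$, so blow up can occur there only if $\kappa\le\kc$. Observe also that $\kc\to1+2/N$ as $p\searrow N/(N-1)$, although no damping is needed for $p<N/(N-1)$. The choice $g\equiv0$ is allowed in Theorem \ref{t2}, and gives back the blow up range of \cite{T} and \cite{W22}.

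Some cases are not settled here. We say nothing about $p=N/(N-1)$ with $\kappa<\kc$, or about the gap between $\mu_*$ and $\mu^*$. For $\tau>0$ we prove blow up only for small $\tau$ and for damping of exactly the critical order.

The paper has five more sections. Section \ref{s2} gives the equation of the mass accumulation function. Section \ref{s3} contains local existence, the a priori estimates and the proof of Theorem \ref{t1}. A supersolution is constructed in Section \ref{s4}, and a moment inequality is proved in Section \ref{s5}. They are combined in Section \ref{s6} to obtain blow up.

The exponent $\kc$ is the one for which the damping respects the scaling $u\mapsto k^{p'}u(kx,k^2t)$. The difficulty lies in reaching it from below. If $p'\kappa\ge N$, the natural bound $u\le C|x|^{-p'}$ does not control $\int u^\kappa$, and a small dense core might destroy all the mass that falls into it. For $p=2$, the inequality $p'\kappa<N$ is precisely the restriction $\kappa<N/2$ of \cite{F}. The key of our proof is that such a core cannot form ahead of a heavy collapsing shell. We choose the largest backward paraboloid, of a fixed opening, in which the scaled mass stays below a large threshold. A supersolution shows that the center of this paraboloid is almost empty. The mass on its boundary then survives the damping and is carried inside, which is a contradiction.

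The mass accumulation function goes back to \cite{JL}, and moments of it were used for logistic sources in \cite{F}. Our supersolution is modeled on the viscous shock profile of the collapsing rings found for $p=2$, $g\equiv 0$ by Herrero, Medina and Vel\'azquez \cite{HMV} and by Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN}. The idea of estimating $u$ in terms of $\|\nabla v\|_{L^\infty}$ and then closing the loop, used for Theorem \ref{t1}, appears in Winkler \cite{W22b}.

\section{The mass accumulation function of radial solutions}\label{s2}

Put $q=p-1\in(0,1)$, so that $(p'-1)q=1$ and $p'>2$. We replace $(u,v)$ by $\chi^{1/q}(u,v)$, $\varphi$ by $\varphi(\chi^{-1/q}\,\cdot)$ and $g$ by $\chi^{1/q}g(\chi^{-1/q}\,\cdot)$. This multiplies $\underline\mu$ and $\overline\mu$ by $\chi^{-2/p}$. Hence we assume from now on that
$$\chi=1,\qquad \lim_{s\to\infty}s^{-q}\varphi(s)=1,$$
and we write $\bb=f(|\nabla v|)\nabla v$.

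\begin{definition}\label{def}
A \emph{solution} on $[0,T)$ is a pair $(u,v)$ such that $0\le u\in C(\overline\Omega\times[0,T))$, $u(\cdot,0)=u_0$, $v$ is the strong solution of the linear problem for $v$ in \eqref{1.2}--\eqref{1.4}, and
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u\phi=\int_\Omega u\Delta\phi+\int_\Omega u\,\bb\cdot\nabla\phi+\int_\Omega g(u)\phi
\end{equation}
for all $\phi\in C^2(\overline\Omega)$ with $\partial_n\phi=0$. It is \emph{maximal} if it cannot be extended to a longer interval. It \emph{blows up} at $T<\infty$ if $\limsup_{t\to T}\|u(t)\|_{L^\infty(\Omega)}=\infty$.
\end{definition}

For $\tau=0$ we normalize $v$ to have mean value zero in \eqref{1.2}. By linear parabolic theory, $\nabla v$ is continuous in $\overline\Omega\times[0,T)$, and $u$ and $\nabla v$ are locally H\"older continuous for $t>0$. Taking $\phi=1$ and using \eqref{hg}, we see that $M(0)\le M_0$ implies
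\begin{equation}\label{mass}
M(t)\le M_1:=(1+M_0)e^a\qquad\text{for }t\le1 .
\end{equation}

In the rest of this section $\Omega=B$, $p>N/(N-1)$ and the solution is radial. We set
$$\alpha=N-p'>0,\qquad\text{so that}\qquad (N-1)q=1+\alpha q,$$
and introduce
$$U(r,t)=\int_0^ru(z,t)z^{N-1}dz,\qquad X=(r^{-\alpha}U)^q,\qquad b=\varphi(-v_r).$$
Thus $X$ is a scale invariant measure of the mass in the ball of radius $r$, and $b$ is the inward drift. The function $U$ is nondecreasing in $r$, and $U=O(r^N)$ locally uniformly in $t\in[0,T)$. We take $\phi(r)=\int_r^1\zeta$ with $\zeta\in C_c^\infty(0,1)$ in \eqref{weak}, and get
\begin{equation}\label{eqU}
U_t=U_{rr}-\frac{N-1}rU_r+bU_r+\int_0^rg(u)z^{N-1}dz .
\end{equation}
The coefficient $b$ and the last term are locally H\"older continuous. Hence \eqref{eqU} holds classically in $(0,1)\times(0,T)$.

Let $\hat v$ be a solution of $-\Delta\hat v=u-M(t)$, $\partial_n\hat v=0$. Then
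$$-\hat v_r=r^{1-N}U-\frac{M(t)}Nr,$$
and $v_r=\hat v_r$ if $\tau=0$.

\begin{lemma}\label{drift}
Let $0<\eta<1/2$ and $\varepsilon_0=24^{-1/q}$. There are $r_*\in(0,1)$ and $C>0$, depending only on $\eta$, $p$, $\varphi$ and $M_1$, with the following property. At any point where $M(t)\le M_1$ and $|v_r-\hat v_r|\le\varepsilon_0r^{1-p'}$, we have $r|b|\le C(1+X)$ and
\begin{equation}\label{hb}
(1-\eta)X-\tfrac14\le rb\le(1+\eta)X+\tfrac14\qquad\text{if }r\le r_* .
\end{equation}
\end{lemma}

\begin{proof}
For all $s\in\R$,
$$(1-\eta)s_+^q-2s_-^q-C_\eta\le\varphi(s)\le(1+\eta)s_+^q+C_\eta .$$
Write $-v_r=E+e$ with $E=r^{1-N}U\ge0$. Then $rE^q=X$ and $r|e|^q\le\varepsilon_0^q+rM_1^q$. Since $s\mapsto s^q$ is subadditive,
$$(1-\eta)E^q-3|e|^q-C_\eta\le b\le(1+\eta)E^q+3|e|^q+C_\eta .$$
We multiply by $r$ and choose $r_*$ with $r_*(3M_1^q+C_\eta)\le1/8$.
\end{proof}

\section{Local existence and a priori estimates. Proof of Theorem \ref{t1}}\label{s3}

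Let $G(s,x,y)$ be the kernel of the Neumann heat semigroup $e^{s\Delta}$ in $\Omega$. It is positive and symmetric, and has integral $1$. We use the following classical bounds, with constants depending only on $\Omega$:
\begin{equation}\label{ker}
\begin{aligned}
s^{1/2}|\nabla_xG|+s|\partial_sG|&\le Cs^{-N/2}e^{-c|x-y|^2/s}&&\text{for }0<s\le1,\\
G&\ge cs^{-N/2}&&\text{for }|x-y|^2\le s\le1,\\
|\nabla_xG|&\le Ce^{-cs}&&\text{for }s\ge1 .
\end{aligned}
\end{equation}
See \cite{EI} for the first one and \cite{CK} for the second. The third follows from the spectral gap.

If $w\ge0$, the lower bound shows that the integral of $w$ over any ball of radius $\sqrt s$ centered in $\Omega$ is at most $Cs^{N/2}\|e^{s\Delta}w\|_\infty$. We cover $\Omega$ by such balls, with bounded overlap, and sum the Gaussian weights. This gives $C_0=C_0(\Omega)\ge1$ such that
\begin{equation}\label{ker2}
\int_\Omega\Big(s^{1/2}|\nabla_xG|+s^{1/2}|\nabla_yG|+s|\Delta_yG|\Big)w(y)\,dy\le C_0\|e^{s\Delta}w\|_\infty
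\end{equation}
for $0<s\le1$ and $x\in\overline\Omega$.

The gradient of the signal is given by
\begin{equation}\label{repv}
\nabla v(t)=\nabla e^{(t/\tau)\Delta}v_0+\int_0^{t/\tau}\nabla e^{s\Delta}u(t-\tau s)\,ds .
\end{equation}
The first term is bounded uniformly in $t$. If $\tau=0$, it is absent and the integral extends over $(0,\infty)$. For the equation $\tau v_t-\Delta v+v=u$, one replaces $e^{s\Delta}$ by $e^{-s}e^{s\Delta}$ in \eqref{repv}, which does not affect Lemma \ref{local} or the proof of Theorem \ref{t1}. The identity \eqref{weak} is equivalent to Duhamel's formula
\begin{equation}\label{repu}
\begin{aligned}
u(x,t)={}&\big(e^{(t-t_0)\Delta}u(t_0)\big)(x)+\int_{t_0}^t\!\int_\Omega\nabla_yG(t-s,x,y)\cdot(u\bb)(y,s)\,dy\,ds\\
&+\int_{t_0}^t\big(e^{(t-s)\Delta}g(u(s))\big)(x)\,ds .
\end{aligned}
\end{equation}

\begin{lemma}\label{local}
Problem \eqref{1.1}--\eqref{1.4} has a maximal solution, which can be chosen radial if $\Omega=B$ and the data are radial. Any maximal solution with finite existence time blows up.
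\end{lemma}

\begin{proof}
Suppose that a solution is given on $[0,t_0]$, possibly with $t_0=0$, and that $u\le K$ there. Let $\tilde u$ be a continuous extension of $u$ to $[0,t_0+\delta]$ with $|\tilde u|\le K+1$. Define $\nabla v$ from $\tilde u$ by \eqref{repv}. Define a new extension by the right-hand side of \eqref{repu}, with $\tilde u\bb$ and $g(\tilde u_+)$ in the integrals.

By \eqref{ker}, $\nabla v$ is bounded in terms of $K$ and $v_0$, and depends continuously on $\tilde u$. The two integrals are $O(\sqrt\delta)$ and are bounded in a H\"older space. Schauder's theorem gives a fixed point for some $\delta=\delta(K,v_0)>0$. Testing its equation with its negative part, and using $g(0)\ge0$, shows that it is nonnegative. The construction can be carried out within radial functions, and its repetition yields a maximal solution.

Finally, if $u$ is bounded on $[0,T)$ with $T<\infty$, it extends continuously to $t=T$ by \eqref{repu}. It can then be continued beyond $T$.
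\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\underline\mu>\mu>0$. After increasing $a$, we have
$$g(s)\le a-\mu s^{\kc}\qquad\text{for all }s\ge0 .$$
By Jensen's inequality $M'\le a-\mu M^{\kc}$, so $M$ is bounded. Fix $T'$ smaller than the existence time and put
$$S=\sup_{t\le T'}\|\nabla v(t)\|_\infty,\qquad R=1+\sup_{t\le T'}\|\bb(t)\|_\infty,\qquad H(s)=\sup_{t\le T'}\|e^{s\Delta}u(t)\|_\infty .$$
The function $H$ is nonincreasing on $[0,1]$. In this proof $c$ denotes constants which depend only on $p$ and $\Omega$. The constants $K$ may also depend on $f$, $a$, $\mu$ and the data, but not on $T'$.

\emph{Step 1: averages of $u$.} Fix $s\in(0,1]$ and let $z(\cdot,t)=e^{s\Delta}u(t)$. We take $\phi=G(s,x,\cdot)$ in \eqref{weak}. By \eqref{ker2} and Jensen's inequality,
$$z_t\le C_0\big(s^{-1}+Rs^{-1/2}\big)H(s)+a-\mu z^{\kc}.$$
If the maximum $H(s)$ of $z$ is attained at $t=0$, then $H(s)\le\|u_0\|_\infty$. Otherwise $z_t\ge0$ at a maximum point, and therefore
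$$\mu H(s)^{\kc}\le C_0\big(s^{-1}+Rs^{-1/2}\big)H(s)+a .$$
Let $s_0=(4C_0R)^{-2}$. For $s\ge s_0$ we have $s^{-1}\le4C_0Rs^{-1/2}$. Since $1/(\kc-1)=p'/2$, we obtain
\begin{equation}\label{Hs}
H(s)\le K+c\,\mu^{-p'/2}\big(Rs^{-1/2}\big)^{p'/2}\qquad\text{for }s_0\le s\le1 .
\end{equation}

\emph{Step 2: the maximum of $u$.} We use \eqref{repu} with $t_0=\max\{0,t-s_0\}$. By \eqref{ker2},
$$H(0)\le\max\{\|u_0\|_\infty,H(s_0)\}+2C_0R\sqrt{s_0}\,H(0)+a .$$
As $2C_0R\sqrt{s_0}=1/2$, it follows from \eqref{Hs} that
\begin{equation}\label{H0}
H(0)\le K+c\,\mu^{-p'/2}R^{p'} .
\end{equation}

\emph{Step 3: the gradient of $v$.} By \eqref{repv}, \eqref{ker}, \eqref{ker2} and the bound on $M$,
$$S\le K+C_0\int_0^1s^{-1/2}H(s)\,ds .$$
We use \eqref{H0} for $s<s_0$ and \eqref{Hs} for $s>s_0$. Because $p'>2$,
$$S\le K+c\,\mu^{-p'/2}\Big(s_0^{1/2}R^{p'}+R^{p'/2}\int_{s_0}^\infty s^{-\frac12-\frac{p'}4}ds\Big)\le K+c\,\mu^{-p'/2}R^{p'-1}.$$
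By \eqref{hf} we have $R\le K+2S^q$, and $p'-1=1/q$. Hence
$$S\le K+c_1\mu^{-p'/2}S$$
with $c_1=c_1(p,\Omega)$. Take $\mu=\mu^*:=(2c_1)^{2/p'}$. Then $S$, $R$ and $H(0)$ are bounded independently of $T'$, and Lemma \ref{local} completes the proof.
\end{proof}

For small $\mu$ this argument does not close. However, radial solutions still satisfy a scale invariant estimate, which will reduce Theorem \ref{t3} to the parabolic-elliptic situation.

\begin{lemma}\label{smalltau}
Let $\Omega=B$, $p>N/(N-1)$ and $0<\underline\mu\le\overline\mu<\infty$. Let $u_0\in C^1(\overline B)$ be radial and $v_0=\hat v(\cdot,0)$. There are $\tau_0>0$ and $C>0$ such that, for $0<\tau\le\tau_0$, every radial solution on $[0,T)$ with $T\le1$ satisfies
$$u\le Cr^{-p'},\qquad |v_r-\hat v_r|\le\varepsilon_0r^{1-p'} .$$
\end{lemma}

\begin{proof}
The function $A(t)=\max_rr^{p'-1}|v_r-\hat v_r|$ is continuous and $A(0)=0$. Assume that $A\le\varepsilon_0$ on $[0,T']$. We prove that, on this interval, $u\le Cr^{-p'}$ and $A\le C\tau^\gamma$, with $C$ and $\gamma>0$ independent of $\tau$ and $T'$. The lemma then follows by continuity if $C\tau_0^\gamma<\varepsilon_0$.

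We first show that $U<Kr^\alpha$ for a large $K$. If $K>M_1+\|u_0\|_\infty$, this holds at $t=0$, at $r=1$ and near $r=0$. We have $g(s)\le a-\mu_1s^{\kc}$ for some $a,\mu_1>0$. At a first point where $U=Kr^\alpha$, Jensen's inequality gives
$$\int_0^ru^{\kc}z^{N-1}dz\ge r^{-N(\kc-1)}U^{\kc}=K^{\kc}r^{\alpha-2}.$$
At this point, \eqref{eqU} and Lemma \ref{drift} yield
$$0\le r^{2-\alpha}U_t\le C(1+K^q)K+a-\mu_1K^{\kc}.$$
This is false for large $K$, since $\kc-(1+q)=q(2-p)/p>0$. Thus $U<Kr^\alpha$, and $|b|\le C/r$.

For $0<r_0\le1$ let $\tilde u(\xi,s)=r_0^{p'}u(r_0\xi,r_0^2s)$, where $1/4<\xi<\min\{4,1/r_0\}$. This function solves the one-dimensional equation
$$\xi^{N-1}\tilde u_s=\big(\xi^{N-1}(\tilde u_\xi+\tilde b\tilde u)\big)_\xi+\xi^{N-1}\tilde g,\qquad
|\tilde b|\le C,\quad -C(1+\tilde u^{\kc})\le\tilde g\le a .$$
It is bounded in $L^1$ at each time, and its initial value is bounded in $C^1$, uniformly in $r_0$. The no-flux condition at $\xi=1/r_0$ is removed by even reflection. The local boundedness estimate for subsolutions, followed by the local H\"older estimate, both taken up to the initial line \cite[Ch.~III, \S\S8, 10]{LSU}, gives
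$$u(x,t)\le C|x|^{-p'},\qquad |u(x,t)-u(x,t')|\le C|x|^{-p'-2\gamma}|t-t'|^\gamma$$
for some $\gamma>0$. For $|t-t'|>|x|^2$ the second bound follows from the first. We may therefore decrease $\gamma$, and assume that $2\gamma<\alpha$.

Extend $u$ by $u_0$ to negative times. By \eqref{repv} and the choice of $v_0$,
$$\nabla v(t)-\nabla\hat v(t)=\int_0^\infty\nabla e^{s\Delta}\big(u(t-\tau s)-u(t)\big)\,ds .$$
From \eqref{ker} we get $\int_0^\infty s^\gamma|\nabla_xG|\,ds\le C|x-y|^{1-N+2\gamma}$. Consequently
$$|\nabla v-\nabla\hat v|(x,t)\le C\tau^\gamma\int_{\R^N}|x-y|^{1-N+2\gamma}|y|^{-p'-2\gamma}dy=C'\tau^\gamma|x|^{1-p'} .$$
The integral converges because $p'+2\gamma<N$ and $p'>1$.
\end{proof}

\section{Construction of a supersolution}\label{s4}

From now on $\Omega=B$ and $N/(N-1)<p<2$. Since $\alpha>0$, we can fix $\theta_1$ and $\theta$ with
\begin{equation}\label{theta}
\frac p{2+\alpha q}<\theta_1<\theta<\frac p2 .
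\end{equation}
We then fix $\eta\in(0,1/2)$ so small that
\begin{equation}\label{eta}
\frac{1+\eta}p<\frac1{2\theta},\qquad \frac{(1-\eta)^4\,\theta_1}p>\frac1{2+\alpha q},
\end{equation}
and we put $Q_0=6^{-1/q}$. These numbers depend only on $p$ and $N$.

In this section and the next, $0<\ell\le r_*<1$, and $(u,v)$ is a radial solution on $[0,T)$ with $T>\ell^2$. We assume that
\begin{equation}\label{stand}
\text{\eqref{hb} holds in }(0,r_*]\times[0,\ell^2],\qquad ar_*^2\le\min\{1,\alpha Q_0/8\}.
\end{equation}
The equation for $v$ will not be used otherwise.

\begin{lemma}\label{super}
There is $L_1=L_1(p,N)\ge1$ with the following property. Let $L\ge L_1$, $0<\Theta\le\theta\ell^2/L$ and
$$\rho(t)=\Big(\frac{L(\Theta-t)}\theta\Big)^{1/2}.$$
Assume that $U(r,0)\le Q_0r^\alpha$ for $r\le\ell$, and that $X(r,t)\le L$ for $0<r\le\rho(t)$, $0\le t<\Theta$. Then
$$X(r,t)\le1\qquad\text{for }0<r\le\rho(t)/2,\quad 0\le t<\Theta .$$
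\end{lemma}

\begin{proof}
By \eqref{eta} we can choose $c_2$ and $y_0\in(-\log2,0)$ such that
$$\delta:=c_2-\frac{1+\eta}p>0,\qquad \delta_1:=\frac{e^{2y_0}}{2\theta}-c_2>0 .$$
Let $Z(y)$, $y\le0$, be the solution of
$$Z'=Z\Big(c_2L-\frac{1+\eta}pZ^q\Big),\qquad Z(0)=L^{1/q}.$$
It satisfies
\begin{equation}\label{Z}
0<Z\le L^{1/q}e^{\delta Ly},\qquad \delta LZ\le Z'\le c_2LZ,\qquad Z''=\big(c_2L-(1+\eta)Z^q\big)Z' .
\end{equation}
In particular $Z\le\varepsilon_L:=L^{1/q}e^{\delta Ly_0}$ for $y\le y_0$, and $L^2\varepsilon_L\to0$ as $L\to\infty$. Define
$$\overline U(r,t)=r^\alpha\,\overline Q(y),\qquad \overline Q=Q_0+Z,\qquad y=\log\frac r{\rho(t)} .$$
We claim that $U<\overline U$ for $0<r\le\rho(t)$, $0\le t<\Theta$. This proves the lemma, since $\overline Q\le Q_0+\varepsilon_L\le1$ for $y\le-\log2$ and large $L$.

The inequality holds at $t=0$, because $\rho(0)\le\ell$. It holds at $r=\rho(t)$ by assumption, and near $r=0$ because $U=O(r^N)$. If it fails, there is a first time $t>0$ at which $U=\overline U$ for some $r\in(0,\rho(t))$. At this point $U_r=\overline U_r$, $U_{rr}\le\overline U_{rr}$ and $U_t\ge\overline U_t$. We multiply \eqref{eqU} by $r^{2-\alpha}$, and use $\rho\rho'=-L/(2\theta)$ and \eqref{hg}, to find
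$$\frac L{2\theta}e^{2y}Z'\le Z''+(2\alpha-N+rb)Z'+\alpha(rb-p')\overline Q+ar^2(1+\overline Q).$$
By \eqref{stand}, the last term is at most $\alpha\overline Q/4$, and
$$rb\le(1+\eta)(Z^q+Q_0^q)+\tfrac14\le(1+\eta)Z^q+\tfrac12 .$$
The terms containing $Z^qZ'$ cancel by \eqref{Z}. Since $p'>2$, we are left with
\begin{equation}\label{touch}
\frac L{2\theta}e^{2y}Z'\le(c_2L+2\alpha)Z'+\alpha(2Z^q-1)\overline Q .
\end{equation}

\emph{Case 1: $y\le y_0$.} For large $L$ the right-hand side of \eqref{touch} is at most
$$(c_2L+2\alpha)c_2L\varepsilon_L-\alpha Q_0/2<0,$$
while the left-hand side is positive.

\emph{Case 2: $y_0<y<0$.} Let $\delta_1L>2\alpha$. Then \eqref{touch} and \eqref{Z} give
$$0<(\delta_1L-2\alpha)\delta LZ\le\alpha(2Z^q-1)\overline Q .$$
Hence $Z^q>1/2$, so that $\overline Q\le2Z$, and the right-hand side is at most $4\alpha LZ$. This is impossible for large $L$.
\end{proof}

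\section{A moment lemma}\label{s5}

We now show that a large mass cannot stay outside an almost empty ball, even in the presence of damping. No upper bound on this mass is required. Let
$$h=\frac1{12}\Big(1-\frac{\theta_1}\theta\Big)^{1/2}.$$

\begin{lemma}\label{moment}
There are constants $\xi_1\ge1$, $L_2\ge1$ and $C_2>0$, depending only on $p$ and $N$, with the following property. Let $\Lambda\ge L_2$, $0<r_0\le r_*/(\xi_1+1)$ and $0\le t_0\le\ell^2-\theta r_0^2/\Lambda$. Assume that
$$g(s)\ge-a-\mu s^{\kc}\quad\text{for all }s\geq0,\qquad\text{where}\quad 0\le C_2\,\mu\,\Lambda^{2/p}\le\eta .$$
Then the following two conditions cannot both hold:
\begin{gather}
X(r_0,t_0)\ge\Lambda,\label{heavy}\\
X\le1\quad\text{in }(0,3hr_0]\times\big[t_0,\,t_0+\theta_1r_0^2/\Lambda\big].\label{empty}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that both hold. The constants $C$ below depend only on $p$ and $N$.

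\emph{Step 1: rescaling.} Let $\nu=1/\Lambda$, $m=\Lambda^{1/q}r_0^\alpha$ and
$$w(\xi,s)=m^{-1}U\big(r_0\xi,\,t_0+\nu r_0^2s\big),\qquad 0<\xi\le\xi_1+1,\quad0\le s\le\theta_1 .$$
The number $\xi_1$ is chosen in Step 3. The function $w$ is nondecreasing in $\xi$, and \eqref{heavy} and \eqref{empty} imply
\begin{equation}\label{w0}
w(\xi,0)\ge1\quad\text{for }\xi\ge1,\qquad w(\xi,s)\le\nu\quad\text{for }\xi\le3h .
\end{equation}
Equation \eqref{eqU} becomes
\begin{equation}\label{eqw}
w_s=\nu\Big(w_{\xi\xi}-\frac{N-1}\xi w_\xi\Big)+\beta w_\xi+P-D,
\end{equation}
where $\beta=\nu r_0b$,
$$P=\frac{\nu r_0^2}m\int_0^{r_0\xi}g_+(u)z^{N-1}dz,\qquad D=\frac{\nu r_0^2}m\int_0^{r_0\xi}g_-(u)z^{N-1}dz,$$
and $g_\pm=\max\{\pm g,0\}$. Since $X=\Lambda w^q\xi^{-\alpha q}$, \eqref{hb} reads
\begin{equation}\label{beta}
(1-\eta)\frac{w^q}{\xi^{1+\alpha q}}-\frac\nu{4\xi}\le\beta\le(1+\eta)\frac{w^q}{\xi^{1+\alpha q}}+\frac\nu{4\xi}.
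\end{equation}
We have $u=mr_0^{-N}\xi^{1-N}w_\xi$, $r_0^N\le m$, $ar_0^2\le1$ and $r_0^2(mr_0^{-N})^{\kc-1}=\Lambda^{2/p}$. Therefore
\begin{equation}\label{PD}
0\le P\le\nu(w+\xi^N),\qquad
0\le D_\xi\le\nu\xi^{N-1}+\nu\mu\Lambda^{2/p}\xi^{(1-N)(\kc-1)}w_\xi^{\kc}.
\end{equation}

\emph{Step 2: little mass is lost near the origin.} Fix $0\le\zeta_0\in C_c^\infty(2h,3h)$ with integral $1$. We multiply \eqref{eqw} by $\zeta_0$ and integrate in $\xi$ and $s$. By \eqref{w0}, \eqref{beta} and \eqref{PD}, every term except the one containing $D$ is $O(\nu)$. For the diffusion term this follows by integration by parts, and for the drift term from $\int_{2h}^{3h}w_\xi\,d\xi\le\nu$. As $D$ is nondecreasing in $\xi$, we get
\begin{equation}\label{loss}
\int_0^{\theta_1}D(2h,s)\,ds\le C\nu .
\end{equation}

\emph{Step 3: the moment.} For $z\ge0$ let
$$\psi(z)=\Big(\min\Big\{1-\eta z,\ \frac{1-z}\eta\Big\}\Big)_+,\qquad \Psi(z)=\int_z^\infty\psi .$$
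Then $\psi$ is Lipschitz, $0\le\psi\le1$, $\psi=0$ on $[1,\infty)$, $\psi\ge1-\eta$ on $[0,1-\eta]$, and $\psi'\le-\eta$ a.e.\ on $(0,1)$. Choose $\xi_1\ge1$ such that
\begin{equation}\label{xi1}
\Psi(1-\eta)\int_{2h}^{\xi_1}\xi^{1+\alpha q}d\xi>2 .
\end{equation}
Let $\zeta\in C_c^\infty(h,\xi_1+1)$ take values in $[0,1]$, be equal to $1$ on $[2h,\xi_1]$, and be nonincreasing on $[2h,\infty)$. Set
$$\omega(\xi)=\xi^{1+\alpha q}\zeta(\xi),\qquad I(s)=\int\Psi(w(\xi,s))\,\omega(\xi)\,d\xi\ge0 .$$
By \eqref{w0},
\begin{equation}\label{I0}
I(0)\le\int_0^1\xi^{1+\alpha q}d\xi=\frac1{2+\alpha q}.
\end{equation}
Since $P\ge0$, \eqref{eqw} gives $I'\le I_1+I_2+I_3$, where
$$I_1=-\nu\int\psi(w)\Big(w_{\xi\xi}-\frac{N-1}\xi w_\xi\Big)\omega,\qquad
I_2=-\int\psi(w)\beta w_\xi\,\omega,\qquad I_3=\int\psi(w)D\,\omega .$$

We shall use that $\int\psi(w)w_\xi\,d\xi\le1$. An integration by parts yields
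\begin{equation}\label{I1}
I_1=\nu\int\psi'(w)w_\xi^2\,\omega+\nu\int\psi(w)w_\xi\Big(\omega'+\frac{N-1}\xi\omega\Big)
\le-\nu\eta\int_{\{w<1\}}w_\xi^2\,\omega+C\nu .
\end{equation}

By \eqref{beta},
$$I_2\le-(1-\eta)\int_{w(2h,s)}^{w(\xi_1,s)}\psi(z)z^q\,dz+C\nu .$$
If $I(s)\le2$, then $w(\xi_1,s)>1-\eta$, by \eqref{xi1} and the monotonicity of $w$. In that case the last integral is at least $(1-\eta)^{1+p}/p-\nu$, by \eqref{w0}. Hence
\begin{equation}\label{I2}
I_2\le-\frac{(1-\eta)^4}p\,\mathbf 1_{\{I(s)\le2\}}+C\nu .
\end{equation}

In $I_3$ we write $D(\xi)=D(2h)+\int_{2h}^\xi D_\xi$ for $\xi>2h$, and use $D(\xi)\le D(2h)$ for $\xi\le2h$. If $\psi(w(\xi))>0$, then $w<1$ on $(0,\xi]$. Moreover $\int_\xi^\infty\omega\le C\omega(\xi)$ for $\xi\ge2h$. Fubini's theorem therefore gives
$$I_3\le CD(2h,s)+C\int_{\{\xi>2h,\ w<1\}}D_\xi\,\omega .$$
Since $1<\kc<2$, we have $w_\xi^{\kc}\le w_\xi^2+w_\xi$. By \eqref{PD} there is $C_2=C_2(p,N)$ such that
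\begin{equation}\label{I3}
I_3\le CD(2h,s)+C\nu+C_2\,\mu\Lambda^{2/p}\,\nu\int_{\{w<1\}}(w_\xi^2+w_\xi)\,\omega .
\end{equation}
This is the constant in the statement. The term with $w_\xi^2$ is absorbed by \eqref{I1}, and $\int_{\{w<1\}}w_\xi\,\omega\le C$.

\emph{Step 4: conclusion.} Adding \eqref{I1}, \eqref{I2} and \eqref{I3}, we obtain
$$I'(s)\le-\frac{(1-\eta)^4}p\,\mathbf 1_{\{I(s)\le2\}}+C\nu+CD(2h,s).$$
By \eqref{loss} and \eqref{I0}, $I\le\frac12+C\nu\le2$ on $[0,\theta_1]$ if $L_2$ is large. Then
$$0\le I(\theta_1)\le\frac1{2+\alpha q}-\frac{(1-\eta)^4\,\theta_1}p+\frac C{L_2}.$$
For large $L_2$ this contradicts \eqref{eta}.
\end{proof}

\section{Blow up of solutions. Proofs of Theorems \ref{t2} and \ref{t3}}\label{s6}

Let $\omega_{N-1}=|S^{N-1}|$ and define
$$L=\max\{L_1,L_2\},\quad \mu_*=\frac\eta{C_2(4L)^{2/p}},\quad k_0=\omega_{N-1}Q_0,\quad k_1=\omega_{N-1}2^\alpha(4L)^{1/q}.$$
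These constants depend only on $p$ and $N$. Conditions \eqref{d1} and \eqref{d2} now read
\begin{equation}\label{data}
U(r,0)\le Q_0r^\alpha\quad\text{for }r\le\ell,\qquad X(2\ell,0)\ge4L .
\end{equation}
Since $\overline\mu<\mu_*$, we can increase $a$ so that $g(s)\ge-a-\mu_*s^{\kc}$ for all $s\ge0$. Given $M_0$, let $M_1$ be as in \eqref{mass}. Take $r_*$ from Lemma \ref{drift}, decrease it so that $ar_*^2\le\min\{1,\alpha Q_0/8\}$, and put
$$\ell_0=\frac{r_*}{2(\xi_1+1)} .$$

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t3}]
Let $(u,v)$ be a radial maximal solution on $[0,T)$. In the case of Theorem \ref{t3}, let $\tau_0$ be given by Lemma \ref{smalltau}, which also provides the bound $u\le C|x|^{-p'}$ for $t<\min\{T,1\}$. By Lemma \ref{local} it suffices to show that $T\le\ell^2$.

Assume that $T>\ell^2$. If $\tau=0$ we have $v_r=\hat v_r$, and if $\tau>0$ Lemma \ref{smalltau} gives $|v_r-\hat v_r|\le\varepsilon_0r^{1-p'}$. In both cases \eqref{stand} holds, by Lemma \ref{drift}.

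Let $\Theta_0=\theta\ell^2/L\le\ell^2$ and
$$\mathcal S=\big\{(r,t)\in(0,\ell]\times[0,\Theta_0]:\ X(r,t)\ge L\big\}.$$
As $u$ is bounded for $t\le\Theta_0$, we have $X\le Cr^p$ there. So $\mathcal S$ is compact, or empty. Define
$$\Theta=\min\Big\{\Theta_0,\ \min_{(r,t)\in\mathcal S}\Big(t+\frac{\theta r^2}L\Big)\Big\}>0,$$
with $\Theta=\Theta_0$ if $\mathcal S$ is empty. If $\Theta<\Theta_0$, let $(r_0,t_0)\in\mathcal S$ be a minimum point and $\Lambda=L$. If $\Theta=\Theta_0$, let $(r_0,t_0)=(2\ell,0)$ and $\Lambda=4L$. In view of \eqref{data}, in both cases
\begin{equation}\label{point}
X(r_0,t_0)\ge\Lambda,\qquad t_0+\frac{\theta r_0^2}\Lambda=\Theta,\qquad r_0\le2\ell .
\end{equation}

Let $\rho$ be as in Lemma \ref{super}. If $0\le t<\Theta$ and $0<r<\rho(t)$, then $r<\ell$ and $t+\theta r^2/L<\Theta$, so $(r,t)\notin\mathcal S$. By continuity, $X\le L$ for $0<r\le\rho(t)$. Lemma \ref{super} and \eqref{data} show that $X\le1$ for $0<r\le\rho(t)/2$, $0\le t<\Theta$.

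For $t_0\le t\le t_0+\theta_1r_0^2/\Lambda$, \eqref{point} gives $t<\Theta$ and
$$\rho(t)^2\ge\frac L\Lambda\Big(1-\frac{\theta_1}\theta\Big)r_0^2\ge(6hr_0)^2 .$$
Thus both \eqref{heavy} and \eqref{empty} hold. Since $\Lambda\ge L_2$, $C_2\mu_*\Lambda^{2/p}\le\eta$ and $r_0\le r_*/(\xi_1+1)$, this contradicts Lemma \ref{moment}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the logistic source, $\underline\mu=\overline\mu$. This number equals $\infty$ if $\kappa>\kc$, $\mu$ if $\kappa=\kc$, and $0$ if $\kappa<\kc$. Hence (i) follows from Theorem \ref{t1}.

For (ii), fix $0\le\zeta\in C_c^\infty(1,2)$ with $\omega_{N-1}\int\zeta(\xi)\xi^{N-1}d\xi\ge k_1$. Given a nonnegative radial $u_0\in C(\overline B)$, let
$$u_{0,\ell}(x)=u_0(x)+\ell^{-p'}\zeta(|x|/\ell).$$
These functions satisfy \eqref{d2}, and their mean values stay bounded as $\ell\to0$. They satisfy \eqref{d1} for small $\ell$, since $u_0$ is bounded and $r^N\le\ell^{p'}r^{N-p'}$ for $r\le\ell$. Theorem \ref{t2} therefore applies to $u_{0,\ell}$ for all small $\ell$, and
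$$\|u_{0,\ell}-u_0\|_{L^\vartheta(B)}=C\ell^{N/\vartheta-p'}\longrightarrow0\qquad\text{if }\vartheta<N/p' .$$
To prescribe the mass, take for $u_0$ the constant which gives $u_{0,\ell}$ the required integral. It is positive and bounded for small $\ell$.
\end{proof}

\end{document}
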